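\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm,cite}

\newcommand{\E}{\mathrm{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\providecommand{\norm}[1]{\lVert{#1}\rVert}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corr}{Corollary}

\begin{document}

\title{Minimum Expected Distortion with Fading Side Information: Arbitrary Sources and Nondegraded Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rate-limited encoder describes a memoryless source to a decoder that also receives the source over a slowly fading analog channel. The fading state is hidden from the encoder, and the expected squared error is to be minimized. For a scalar Gaussian source, one codeword layer is known to be optimal when the fading density is quasiconcave. This is shown to hold for every source of finite variance, in any dimension. More generally, a density with $J$ modes calls for at most $J$ layers, and under Rayleigh fading no source benefits from binning. Exact solutions are then obtained for two problems with nondegraded side information. The first has any number of decoders, each estimating its own component of an arbitrary source from a Rayleigh-faded copy of that component; its distortion region is found in single-letter form. The second has a Gaussian source observed through a multiple-antenna channel with more outputs than inputs, or through several Nakagami fading blocks. Here one layer is optimal among all codes at every rate above an explicit threshold, and at all rates when the signal-to-noise ratio is low. With two Rayleigh blocks, by contrast, the same layer is never optimal.
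\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{ide} information at the decoder lowers the rate needed to describe a source \cite{wz}, but a binned description is lost when the side information is weaker than planned. If the side information arrives over a slowly fading channel, the encoder can hedge by dividing its rate among several codeword layers, each binned for a different state. Ng, Tian, Goldsmith, and Shamai \cite{ntgs} studied this problem for a scalar Gaussian source under squared error. They found that one layer is optimal for a continuous quasiconcave fading density, and that under Rayleigh fading this layer is not binned at all. Their proof rests on the closed form of the Gaussian Heegard--Berger function. It leaves open whether the conclusion is peculiar to the Gaussian source. It also does not apply when the fading states cannot be ordered, as happens with several decoders, antennas, or coherence intervals.

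In this work, we settle the first question and give exact results for the second. For every memoryless source of finite variance, we show that the number of layers need not exceed the number of modes of the fading density. For nonincreasing densities, we find the distortion region of any number of decoders that observe, and wish to estimate, different components of the source. For a Gaussian source under matrix fading, we prove that one jointly binned layer is exactly optimal above an explicit rate, provided the density increases away from the origin. Some such condition is necessary, as the case of two Rayleigh blocks shows. All converses apply to every encoder at every block length.

The rate--distortion function for degraded side information is due to Heegard and Berger \cite{hb}; see also \cite{kaspi}. The Gaussian result of \cite{ntgs} is extended to joint source--channel coding in \cite{eg}. Without degradedness, solutions are known for special two-decoder problems: products of oppositely degraded sources \cite{watanabe}, conditionally less noisy side information \cite{tow}, and certain vector Gaussian sources \cite{uw}. The lack of an ordering is also the main obstacle for layered transmission over multiple-antenna channels \cite{ss,tss}. To our knowledge, the minimum expected distortion has not previously been determined for a nondegraded continuum of side-information states.

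Several of our tools are borrowed. We use the relation between mutual information and minimum mean square error \cite{gsv} as an area theorem, in the manner of \cite{mmru,bs}. Auxiliary variables formed from the past of one sequence and the future of another are standard \cite{hb,ck}, and the one in Section~\ref{sec:multi} is of the kind used for causal side information in \cite{weg}. Lemma~\ref{lem:drop} is a linearized form of the variance-drop lemma used in \cite{uw}. Appendix~\ref{app:gauss} adapts the heat-flow proof of Brascamp--Lieb inequalities \cite{cce}.

Section~\ref{sec:model} sets up the problem. Section~\ref{sec:arb} treats arbitrary sources under scalar fading, and Section~\ref{sec:multi} treats multiple decoders. Multiple-antenna and block fading are the subject of Section~\ref{sec:mimo}. Section~\ref{sec:conc} concludes, and the longer proofs are collected in the appendices.

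\section{System Model}
\label{sec:model}

\subsection{Source and Side-Information Channel}

The source letters $X_1,\dotsc,X_n$ are independent copies of a random vector $X\in\mathbb{R}^d$. Its distribution is arbitrary, except that $\E|X|^2<\infty$. The encoder maps $X^n$ to a message $M$ that takes at most $e^{nR}$ values, where $R>0$ is in nats. The decoder receives $M$ and, for each letter, the side information
\begin{align}
Y_S=S^{1/2}X+Z,\qquad Z\sim\mathcal{N}(0,I).
\end{align}
The state $S$ is a random positive semidefinite matrix. It is independent of the source and noise, constant over the block, and known only to the decoder. An observation $HX+Z$ is equivalent to $Y_S$ with $S=H^TH$, so the model includes multiple antennas. Scalar fading is the case $S=sI$. A scalar source whose block spans $d$ coherence intervals is the case of diagonal $S$.

We write $\preceq$ for the positive semidefinite order and $\norm{S}$ for the largest eigenvalue. For $A\succeq0$, the observation $Y_{S+A}$ is equivalent to $Y_S$ together with an independent observation $Y_A$. The best decoder is the conditional mean, with average error covariance
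\begin{align}
\Sigma(S)\triangleq\frac1n\sum_{i=1}^n\E\bigl[\Cov(X_i\mid M,Y_S^n)\bigr].
\end{align}
The minimum expected distortion is
\begin{align}
\E[D]^*\triangleq\inf\,\E[\tr\Sigma(S)]
\end{align}
where the infimum is over all block lengths and encoders. By time sharing, $\E[D]^*$ is convex, and hence continuous, in $R>0$.

\subsection{Layered Codes}

Auxiliary random variables $W$ are always independent of the noise and the state, and satisfy $I(X;W)<\infty$. In expressions such as $I(X;W|Y_S)$, the state is held fixed. Let $\Sigma_W(S)\triangleq\E[\Cov(X\mid W,Y_S)]$, and write $\Sigma_0(S)$ when $W$ is constant. The following lemma is the direct part of the Heegard--Berger theorem in the form we need. Its proof is given in Appendix~\ref{app:ach}.

\begin{lemma}
\label{lem:ach}
Let $W_1,\dotsc,W_J$ be auxiliary variables, and let $R_1,\dotsc,R_J\geq0$ have sum at most $R$. Let $j(S)$ be the largest $j$ such that
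\begin{align}
I(X;W_l\mid Y_S,W_1^{l-1})<R_l\quad\text{for all } l\leq j .
\end{align}
Then, for every $A\succeq0$ and every law of $S$, the distortion $\E[\tr A\Sigma_{W_1^{j(S)}}(S)]$ can be approached at rate $R$. This holds simultaneously for any finite number of such weights and laws.
\end{lemma}

\section{Minimum Expected Distortion for Arbitrary Sources}
\label{sec:arb}

\subsection{Residual Rate}

We compare encoders through the part of the message that the side information leaves unexplained. Define the residual rate of an encoder, and of an auxiliary variable, by
\begin{align}
\phi(S)\triangleq\frac1nI(X^n;M\mid Y_S^n),\qquad \phi_W(S)\triangleq I(X;W\mid Y_S).
\end{align}
The function $\phi$ is nonincreasing and lies in $[0,R]$. It tends to zero when all eigenvalues of $S$ tend to infinity, since $H(M|Y_S^n)\to0$. Its slope determines the distortion.

\begin{lemma}
\label{lem:area}
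For $S,A\succeq0$, the map $t\mapsto\phi(S+tA)$ is absolutely continuous on $[0,\infty)$, and
\begin{align}
\label{eq:area}
2\frac{d}{dt}\phi(S+tA)=\tr A\bigl[\Sigma(S+tA)-\Sigma_0(S+tA)\bigr].
\end{align}
The same holds for $\phi_W$ and $\Sigma_W$.
\end{lemma}

Indeed, $n\phi(S)=I(X^n;M)-I(X^n;Y_S^n)+I(X^n;Y_S^n|M)$. By \cite{gsv}, for any $U$ of finite variance, the derivative of $I(U;\sqrt tU+Z)$ is half the minimum mean square error of $U$. Apply this with $U=(A^{1/2}X_i)_{i\leq n}$, once conditionally on $Y_S^n$ and once conditionally on $(M,Y_S^n)$.

In the rest of this section $S=sI$, where $s$ has density $f$, and we write $s$ in place of $sI$. We say that $f$ has \emph{at most $J$ modes} if there are points
\begin{align}
0=v_0\leq s_1\leq v_1\leq\dotsb\leq v_{J-1}\leq s_J<v_J=\infty
\end{align}
such that $f$ is nondecreasing on each $(v_{j-1},s_j)$ and nonincreasing on each $(s_j,v_j)$. Continuity is not required. For $\alpha>0$, the set $\{f>\alpha\}$ is then, up to finitely many points, a union of bounded intervals $(a_j(\alpha),b_j(\alpha))$ with
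\begin{align}
\label{eq:ends}
a_j(\alpha)\in[v_{j-1},s_j],\qquad b_j(\alpha)\in[s_j,v_j].
\end{align}
Hence every Lipschitz function $\xi$ satisfies
\begin{align}
\label{eq:cake}
\int_0^\infty f(s)\,\xi'(s)\,ds=\int_0^\infty\sum_{j=1}^J\bigl[\xi(b_j(\alpha))-\xi(a_j(\alpha))\bigr]d\alpha .
\end{align}
By (\ref{eq:area}) and (\ref{eq:cake}), a code improves if its residual rate is raised where $f$ increases and lowered where $f$ decreases. The next lemma shows that one auxiliary variable accomplishes both around one mode. It is proved in Appendix~\ref{app:cross}.

\begin{lemma}
\label{lem:cross}
For every encoder there are auxiliary variables $W^{a,b}$ and constants $c^{a,b}$, for $0\leq a<\infty$ and $a\leq b\leq\infty$, such that
\begin{align}
\phi(s)&\geq\phi_{W^{a,b}}(s)+c^{a,b},\qquad a\leq s\leq b\\
\phi(s)&\leq\phi_{W^{a,b}}(s)+c^{a,b},\qquad s\leq a\ \text{ or }\ s\geq b .
\end{align}
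Moreover $c^{a,\infty}=0$, and $W^{a,b}$ is a function of $W^{a',b'}$ whenever $a\leq a'$ and $b\leq b'$.
\end{lemma}

\subsection{One Layer per Mode}

\begin{prop}
\label{prop:modes}
Let $X$ have any distribution with $\E|X|^2<\infty$, and let $f$ have at most $J$ modes. Then
\begin{align}
\label{eq:modes}
\E[D]^*=\inf\ \sum_{j=0}^J\int_{\theta_j}^{\theta_{j+1}}f(s)\tr\Sigma_{W_1^j}(s)\,ds .
\end{align}
The infimum is over targets $0=\theta_0\leq\theta_1\leq\dotsb\leq\theta_J<\theta_{J+1}=\infty$ and variables $W_1,\dotsc,W_J$ with
\begin{align}
\label{eq:modesrate}
\sum_{j=1}^JI(X;W_j\mid Y_{\theta_j},W_1^{j-1})\leq R .
\end{align}
It suffices to take $\theta_j\in[v_{j-1},s_j]$.
\end{prop}

See Appendix~\ref{app:modes} for the proof. It was conjectured in \cite{ntgs} that the optimal rate allocation for a Gaussian source stays discrete when the density is not quasiconcave. Proposition~\ref{prop:modes} shows that discrete allocations suffice, for every source, whenever there are finitely many modes. It makes no claim about other densities.

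\subsection{Quasiconcave and Nonincreasing Densities}

Rician, Nakagami, and log-normal fading have $J=1$. Rayleigh fading has in addition $s_1=0$.

\begin{corr}
\label{cor:one}
If $f$ is quasiconcave, then for every source of finite variance
\begin{align}
\E[D]^*=\inf_{\theta,\,W:\ I(X;W|Y_\theta)\leq R}\ \int_0^\theta f(s)\tr\Sigma_0(s)\,ds+\int_\theta^\infty f(s)\tr\Sigma_W(s)\,ds .
\end{align}
If $f$ is nonincreasing, one may take $\theta=0$, so that
\begin{align}
\label{eq:nobin}
\E[D]^*=\inf_{W:\ I(X;W)\leq R}\E[\tr\Sigma_W(s)].
\end{align}
\end{corr}

In (\ref{eq:nobin}) the description is decoded without the side information, which is then used one letter at a time. This is optimal however large the mean channel gain is.

As an example, let $X$ be uniform on $\{-1,1\}$, let $R\leq\log2$, and let $f$ be nonincreasing. By (\ref{eq:cake}), a variable $W$ is optimal if it maximizes $I(W;Y_s)$ for every $s$. The magnitude $|Y_s|$ is independent of $(X,W)$, and given $|Y_s|$ the sign of $Y_s$ is the output of a binary symmetric channel. By Mrs.\ Gerber's lemma \cite{mgl}, the information that $W$ carries about such an output, subject to $I(X;W)\leq R$, is maximized by a binary symmetric test channel of rate $R$. The usual test channel for Hamming distortion therefore attains (\ref{eq:nobin}).

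\section{Multiple Decoders with Nondegraded Side Information}
\label{sec:multi}

\subsection{Distortion Region}

Now let the message be received by $K$ decoders. Decoder $k$ observes $\sqrt{\sigma_k}\,H_kX+Z$, where the gain $\sigma_k$ has density $f_k$, and it estimates $H_kX$. With $A_k\triangleq H_k^TH_k$, its expected distortion is $\E[\tr A_k\Sigma(\sigma_kA_k)]$. Because the law of $X$ is arbitrary, the signals $H_1X,\dotsc,H_KX$ may have any joint distribution. They may, for instance, be the dependent programs of $K$ analog stations that are upgraded by one shared digital stream. In general no decoder is degraded with respect to another.

The distortion region is the closure of the set of vectors $(D_1,\dotsc,D_K)$ that dominate the expected distortions of some encoder of rate $R$.

\begin{prop}
\label{prop:multi}
If $f_1,\dotsc,f_K$ are nonincreasing, the distortion region is the closure of the set of vectors satisfying
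\begin{align}
\label{eq:multi}
D_k\geq\E[\tr A_k\Sigma_W(\sigma_kA_k)],\qquad k=1,\dotsc,K
\end{align}
for some $W$ with $I(X;W)\leq R$.
\end{prop}

The proof is in Appendix~\ref{app:multi}. One common description serves all decoders. Binning, private descriptions, and sums of descriptions meant for different decoders give no gain, although each can be essential in nonfading problems \cite{hb,watanabe}.

\subsection{Gaussian Sources}

For Gaussian sources we need one more property, which every encoder has.

\begin{lemma}
\label{lem:drop}
For each $B\succ0$, the matrix
\begin{align}
\label{eq:G}
G(S)\triangleq(B+S)\,\Sigma(S)\,(B+S)-(B+S)
\end{align}
satisfies $G(S+A)\preceq G(S)$ for all $S,A\succeq0$.
\end{lemma}

To see this, let $\hat X_i$ be the estimate in state $S$. In state $S+A$ the decoder also has $AX_i+A^{1/2}Z_i'$, with fresh noise $Z_i'$. The estimate $(B+S+A)^{-1}[(B+S)\hat X_i+AX_i+A^{1/2}Z_i']$ has error $(B+S+A)^{-1}[(B+S)(X_i-\hat X_i)-A^{1/2}Z_i']$. Its average error covariance dominates $\Sigma(S+A)$, which is the claim.

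\begin{prop}
\label{prop:gauss}
In Proposition~\ref{prop:multi}, let $X\sim\mathcal{N}(0,I)$ and $\lambda_1,\dotsc,\lambda_K\geq0$. The minimum of $\sum_k\lambda_kD_k$ over the distortion region is
\begin{align}
\label{eq:gauss}
\min_{0\prec C\preceq I,\ \det C\geq e^{-2R}}\ \sum_{k=1}^K\lambda_k\,\E\bigl[\tr A_k(C^{-1}+\sigma_kA_k)^{-1}\bigr].
\end{align}
\end{prop}

See Appendix~\ref{app:gauss} for the proof. The region is convex, so (\ref{eq:gauss}) determines it. A general source covariance can be absorbed into the matrices $A_k$.

\section{Single-Layer Coding under Multiple-Antenna and Block Fading}
\label{sec:mimo}

\subsection{Optimality of One Layer}

We return to one decoder, take $X\sim\mathcal{N}(0,I)$, and let $S$ be a random matrix. Consider the single layer $W=\sqrt{b-1}\,X+N$, where $b\geq1$ and $N\sim\mathcal{N}(0,I)$, with all $d$ components binned jointly at rate $R$. Its residual rate and outage set are
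\begin{align}
r_b(S)\triangleq\frac12\log\frac{\det(bI+S)}{\det(I+S)},\qquad\mathcal{O}_b\triangleq\{S:r_b(S)\geq R\}.
\end{align}
By Lemma~\ref{lem:ach} it achieves $\E[\bar D_b(S)]$, where
\begin{align}
\bar D_b(S)\triangleq\begin{cases}\tr(I+S)^{-1},&S\in\mathcal{O}_b\\ \tr(bI+S)^{-1},&S\notin\mathcal{O}_b.\end{cases}
\end{align}
We make the following assumptions on the fading.
\begin{itemize}
\item[A1)] $S$ has a continuous density $p$ on the positive semidefinite part of a linear space of symmetric matrices that contains $I$. The density vanishes at singular matrices, and $\bar s\triangleq\E\norm{S}<\infty$.
\item[A2)] The space and the density are invariant under conjugation by a compact group of orthogonal matrices that acts irreducibly on $\mathbb{R}^d$.
\item[A3)] For some $\tau>0$, we have $p(S+tI)\geq p(S)$ whenever $t\geq0$ and $\norm{S+tI}\leq3\tau$. Also $q\triangleq\Pr\{\tr S\leq\tau/(1+\tau)\}>0$.
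\end{itemize}

\begin{prop}
\label{prop:mimo}
Suppose A1--A3 hold and
\begin{align}
\label{eq:thr}
e^{2R/d}\geq\frac{3\bar s+2\tau}{q}.
\end{align}
Then $\E[D]^*=\min_{b\geq1}\E[\bar D_b(S)]$.
\end{prop}

The proof is presented in Appendix~\ref{app:mimo}. The states split into lines parallel to $I$, and each line is a degraded family. Revealing the line to the encoder would not give a tight bound in general, because different lines prefer different values of $b$. We instead fix one $b$, and use Lemma~\ref{lem:drop} to charge any gain on one line against the rate consumed in strong states on other lines.

\begin{corr}
\label{cor:mimo}
Consider either of the following side-information channels.
\begin{enumerate}
\item A white complex Gaussian source is observed through an $n_r\times n_t$ matrix with independent $\mathcal{CN}(0,\gamma)$ entries, where $n_r>n_t$.
\item A scalar Gaussian source is observed over $d$ independent fading blocks, whose gains are Nakagami with parameter $m>1$, or log-normal, with mean $\gamma$.
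\end{enumerate}
For every $\gamma$, one layer is optimal at all sufficiently large rates. For all sufficiently small $\gamma$, with the other parameters fixed, it is optimal at every rate.
\end{corr}

In the first case $d=2n_t$, and $S$ is the real form of a Hermitian matrix $\tilde S$ with density proportional to $(\det\tilde S)^{n_r-n_t}e^{-\tr\tilde S/\gamma}$. The unitary group gives A2. The logarithmic derivative of the density along $I$ is $(n_r-n_t)\tr\tilde S^{-1}-n_t/\gamma$, so A3 holds with $3\tau=(n_r-n_t)\gamma$. In the second case, signed permutations give A2, and A3 holds with $3\tau$ equal to the mode of one gain. In both cases $\bar s$ and $\tau$ are proportional to $\gamma$, while $q$ stays bounded away from zero as $\gamma\to0$. The right side of (\ref{eq:thr}) is therefore below one for small $\gamma$.

\subsection{Two Rayleigh Blocks}

The Rayleigh density is positive and decreasing at the origin, so it violates A1 and A3. The conclusion of Proposition~\ref{prop:mimo} then fails at every rate.

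\begin{prop}
\label{prop:two}
Let $d=2$ and $S=\diag(S_1,S_2)$, where $S_1,S_2$ are independent exponential variables of mean $\gamma$. For all $\gamma>0$ and $R>0$,
\begin{align}
\E[D]^*<\min_{b\geq1}\E[\bar D_b(S)]<\E\bigl[\tr(e^{R}I+S)^{-1}\bigr].
\end{align}
\end{prop}

The last expression is the distortion of the Gaussian layer without binning, which is optimal for one Rayleigh block. With a second block, binning becomes useful, and the binned layer can be improved further. The improvement, given in Appendix~\ref{app:two}, is a base layer that carries a parity of the two blocks and so says nothing about either block alone.

\section{Conclusions}
\label{sec:conc}

Under squared error, the expected distortion is a linear functional of the residual rate, with signs set by the slope of the fading density. For this reason the number of layers is bounded by the number of modes, whatever the source. For nonincreasing densities the same argument needs no ordering of the side information, and it gives the distortion region for any number of decoders. Under matrix fading, we identified explicit conditions under which one Gaussian layer is optimal among all codes.

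The nondegraded results do not cover every case. Proposition~\ref{prop:multi} requires each decoder to estimate the signal that it observes. Proposition~\ref{prop:mimo} is restricted to Gaussian sources and symmetric fading, and its threshold is only sufficient. We do not know the minimum expected distortion below that threshold, for antenna arrays with $n_t\geq2$ and $n_r\leq n_t$, or for several Rayleigh blocks.

\appendices

\section{Proof of Lemma~\ref{lem:ach}}
\label{app:ach}
\begin{IEEEproof}
Along increasingly fine finite quantizations of the $W_l$, all mutual informations and error covariances in the statement converge, for every $S$. Strict inequalities persist, and the distortions are bounded. By Fatou's lemma we may therefore assume that the $W_l$ are finite-valued.

Fix $\epsilon>0$. Draw a superposition codebook in which each codeword of layer $l-1$ has $\lceil e^{n(I(X;W_l|W_1^{l-1})+\epsilon)}\rceil$ descendants, and select codewords with the likelihood encoder \cite{scp}. The soft-covering lemma \cite{cuff} states that a random codebook whose rate exceeds the mutual information reproduces the output law of a memoryless channel in total variation. Apply it once per layer. The joint law of codebook, indices, and source is then within $o(1)$ of the law in which the indices are uniform and $X^n$ is generated from the selected codewords through $P_{X|W_1^J}$. We compute under the latter law.

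Give each codeword of layer $l$ an independent uniform label in $\{1,\dotsc,\lfloor e^{nR_l}\rfloor\}$, and send the labels of the selected codewords. In state $S$, having found the layers below $l$, the decoder looks for a descendant with the received label whose conditional information density with $Y_S^n$ exceeds $n(I(W_l;Y_S|W_1^{l-1})-\epsilon)$. The true codeword passes by the law of large numbers. The expected number of other codewords that pass is
\begin{align}
O\bigl(e^{n(I(X;W_l|Y_S,W_1^{l-1})+2\epsilon-R_l)}\bigr).
\end{align}
So the first $j$ layers are decoded if their inequalities hold with margin greater than $2\epsilon$. The decoder then applies a bounded approximation of $\E[X|Y_S,W_1^j]$ to each letter. Since $|X|^2$ is integrable, events of vanishing probability add vanishing distortion.

The random code does not depend on $S$. Average over $S$ by Fatou's lemma, and let $\epsilon\to0$. Revealing the encoder's randomness to the decoder cannot increase the distortion, so the bounds hold for an average of deterministic encoders. Time sharing among these encoders gives the simultaneous statement.
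\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:cross}}
\label{app:cross}
\begin{IEEEproof}
Let $\beta_1,\dotsc,\beta_n$ be independent standard Brownian motions in $\mathbb{R}^d$. Let $Y_i(s)$ be the path $(uX_i+\beta_i(u))_{0\leq u\leq s}$, which is equivalent to the side information in state $s$. The whole path $Y_i(\infty)$ determines $X_i$, so all residual rates vanish at $s=\infty$. Let $T$ be uniform on $\{1,\dotsc,n\}$ and independent of everything else. Put $X=X_T$ and
\begin{align}
W^{a,b}\triangleq\bigl(T,\,M,\,(Y_i(b))_{i<T},\,(Y_i(a))_{i>T}\bigr).
\end{align}
These variables are nested as stated, and $I(X;W^{a,b})\leq H(M)<\infty$.

For $a\leq b$ and any auxiliary variable $W$, let
\begin{align}
\delta_W(a,b)\triangleq\phi_W(a)-\phi_W(b)=I(W;Y_T(b)\mid Y_T(a)).
\end{align}
This quantity does not decrease when $W$ is enlarged. The chain rule and the independence of the letters give
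\begin{align}
\phi(a)-\phi(b)&=\frac1nI(M;Y^n(b)\mid Y^n(a))\notag\\
&=\frac1n\sum_{i=1}^nI\bigl(M;Y_i(b)\mid(Y_l(b))_{l<i},(Y_l(a))_{l\geq i}\bigr)=\delta_{W^{a,b}}(a,b).
\label{eq:chain}
\end{align}
Let $W=W^{a,b}$ and $c^{a,b}=\phi(b)-\phi_W(b)$. By (\ref{eq:chain}),
\begin{align}
\phi(s)-\phi_W(s)-c^{a,b}=\begin{cases}\delta_{W^{s,b}}(s,b)-\delta_W(s,b),&s\leq b\\ \delta_W(b,s)-\delta_{W^{b,s}}(b,s),&s\geq b.\end{cases}
\end{align}
If $s\leq a$, then $W^{s,b}$ is a function of $W$. If $a\leq s\leq b$, then $W$ is a function of $W^{s,b}$. If $s\geq b$, then $W$ is a function of $W^{b,s}$. The three signs follow.
\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:modes}}
\label{app:modes}
\begin{IEEEproof}
For achievability, apply Lemma~\ref{lem:ach} with $R_j$ slightly larger than the $j$th term of (\ref{eq:modesrate}). The information $I(X;W_j|Y_s,W_1^{j-1})$ is nonincreasing in $s$, so $j(s)\geq j$ for $s\geq\theta_j$. Continuity in $R$ removes the excess rate.

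For the converse, fix an encoder. In Lemma~\ref{lem:cross} take $W_j=W^{s_j,v_j}$ and $c_j=c^{s_j,v_j}$, and put $u_j=\phi_{W_j}+c_j$. Let $W_0$ be constant and $u_0=c_0=\phi(0)$. Each $W_{j-1}$ is a function of $W_j$, and $c_J=0$. The lemma, together with $\phi\leq\phi(0)$, gives for $j=1,\dotsc,J$
\begin{align}
\label{eq:up}
\phi&\leq\min(u_{j-1},u_j)\quad\text{on }[v_{j-1},s_j]\\
\label{eq:down}
\phi&\geq u_j\quad\text{on }[s_j,v_j].
\end{align}
It also gives $\phi(v_{j-1})=u_{j-1}(v_{j-1})$ and $\phi(s_j)=u_j(s_j)$. Hence the continuous function $u_j-u_{j-1}$ is nonnegative at $v_{j-1}$ and nonpositive at $s_j$. Let $\theta_j\in[v_{j-1},s_j]$ be one of its zeros. Then
\begin{align}
I(X;W_j\mid Y_{\theta_j},W_1^{j-1})=\phi_{W_j}(\theta_j)-\phi_{W_{j-1}}(\theta_j)=c_{j-1}-c_j .
\end{align}
These terms add up to $\phi(0)\leq R$, so (\ref{eq:modesrate}) holds.

Let $\xi=\phi-u_j$ on $[\theta_j,\theta_{j+1})$, for $j=0,\dotsc,J$. This function is continuous by the choice of the targets, and it is Lipschitz by (\ref{eq:area}). Also by (\ref{eq:area}), the expected distortion of the encoder exceeds the sum in (\ref{eq:modes}) by $2\int f\xi'\,ds$. From (\ref{eq:ends}), (\ref{eq:up}), and (\ref{eq:down}) we have $\xi(b_j(\alpha))\geq0\geq\xi(a_j(\alpha))$. The excess is therefore nonnegative by (\ref{eq:cake}).
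\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:multi}}
\label{app:multi}
\begin{IEEEproof}
Lemma~\ref{lem:ach} achieves (\ref{eq:multi}) at any rate above $R$. Leaving a vanishing fraction of the letters undescribed removes the excess.

For the converse, take $T$ as in Appendix~\ref{app:cross}, and put $X=X_T$ and $W=(T,M,X^{T-1})$. For every $S\succeq0$,
\begin{align}
n\phi(S)&=\sum_{i=1}^nI(X_i;M\mid X^{i-1},Y_S^n)\notag\\
&=\sum_{i=1}^nI\bigl(X_i;M,X^{i-1},(Y_{S,l})_{l>i}\mid Y_{S,i}\bigr)\geq n\phi_W(S)
\end{align}
with equality at $S=0$. Thus $I(X;W)=\phi(0)\leq R$, and $\xi=\phi-\phi_W$ satisfies $\xi(S)\geq\xi(0)=0$ for all $S$. By (\ref{eq:area}), the distortion of decoder $k$ exceeds the right side of (\ref{eq:multi}) by
\begin{align}
\label{eq:mono}
2\int_0^\infty f_k(s)\frac{d}{ds}\xi(sA_k)\,ds=2\int_0^\infty\bigl[\xi(b(\alpha)A_k)-\xi(0)\bigr]d\alpha\geq0 .
\end{align}
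Here we used (\ref{eq:cake}), with $b(\alpha)$ the right endpoint of $\{f_k>\alpha\}$.
\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:gauss}}
\label{app:gauss}
\begin{IEEEproof}
Let $L(C)$ be the objective in (\ref{eq:gauss}). It is achieved by a jointly Gaussian $W$ with $\Cov(X|W)=C$. The feasible set is compact and $L$ is nondecreasing, so there is a minimizer $C$ with $\det C=e^{-2R}$. Put $B=C^{-1}$, fix an encoder, and define $G$ by (\ref{eq:G}). Let
\begin{align}
\xi(S)\triangleq2\phi(S)-\log\det(B+S)+\log\det(I+S).
\end{align}
By (\ref{eq:area}), the derivative of $\xi$ in a direction $A\succeq0$ is
\begin{align}
\tr A[\Sigma(S)-(B+S)^{-1}]=\tr A(B+S)^{-1}G(S)(B+S)^{-1}.
\end{align}
Integrate along the ray $S_u=(B+S)/u-B$, $0<u\leq1$, on which $\xi\to0$ as $u\to0$. Since $S_u\succeq B/u-B$, Lemma~\ref{lem:drop} gives
\begin{align}
\label{eq:tangent}
\xi(S)=-\int_0^1\tr\bigl[(B+S)^{-1}G(S_u)\bigr]du\geq-\tr\bigl[(B+S)^{-1}\bar G\bigr]
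\end{align}
where $\bar G\triangleq\int_0^1G(B/u-B)\,du$. Equality holds at $S=0$. The integral defining $\bar G$ converges because $G\preceq G(0)$ and $\xi(0)$ is finite.

Let $\Delta=C\bar GC$. Apply the identity in (\ref{eq:mono}) to the difference of the two sides of (\ref{eq:tangent}). The weighted distortion of the encoder then exceeds $L(C)$ by
\begin{align}
\sum_k\lambda_k\int_0^\infty f_k(s)\frac{d}{ds}\xi(sA_k)\,ds\geq\sum_k\lambda_k\,\E\bigl[\tr A_k(B+\sigma_kA_k)^{-1}\bar G(B+\sigma_kA_k)^{-1}\bigr].
\end{align}
The right side is the derivative of $L$ at $C$ in the direction $\Delta$. It remains to show that this derivative is nonnegative.

From $\bar G\preceq G(0)\preceq B^2-B$ we get $C+\Delta\preceq I$. From (\ref{eq:tangent}) at $S=0$ we get $\tr C^{-1}\Delta=-\xi(0)=2R-2\phi(0)\geq0$. For $0<\epsilon<1$, put $\Delta_\epsilon=(1-\epsilon)\Delta+\epsilon(I-C)$. Then $C+\Delta_\epsilon\preceq I$, and $\tr C^{-1}\Delta_\epsilon>0$ because $C\neq I$. So $C+t\Delta_\epsilon$ is feasible for small $t>0$, and the derivative of $L$ in the direction $\Delta_\epsilon$ is nonnegative. Let $\epsilon\to0$.
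\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:mimo}}
\label{app:mimo}
\begin{IEEEproof}
We construct a value of $b$ such that every encoder has $\E[\tr\Sigma(S)]\geq\E[\bar D_b(S)]$.

Write $S=S_0+tI$, where $t$ is the smallest eigenvalue of $S$. Let $\nu$ be the law of $S_0$. The matrix $S_0$ indexes the lines parallel to $I$, so the conditional density $f(t|S_0)$ is proportional to $p(S_0+tI)$. It is continuous and vanishes at $t=0$. If $\norm{S_0}\leq\tau$, it is nondecreasing on $[0,2\tau]$ by A3, and is therefore at most $1/\tau$ on $[0,\tau]$.

\emph{Step 1: The outage set.} Let $h_b(x)=\log\frac{1+x}{1+x/b}$, which is strictly increasing in $x$ for $b>1$. In terms of the eigenvalues $x_1,\dotsc,x_d$ of $S$,
\begin{align}
\mathcal{O}_b=\Bigl\{S:\sum_ih_b(x_i)\leq d\log b-2R\Bigr\}.
\end{align}
Put $b_0=e^{2R/d}$. The function $d\log b-h_b(\tau)$ increases without bound; let $b_1>b_0$ be the point where it equals $2R$. Then
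\begin{align}
\label{eq:inside}
\mathcal{O}_b\subseteq\{\norm{S}\leq\tau\}\quad\text{for }b_0\leq b\leq b_1 .
\end{align}
The bounds $1-1/y\leq\log y\leq y-1$ give $h_b(x)\leq(1-1/b)x$ and $h_b(\tau)\geq(1-1/b)\tau/(1+\tau)$. Hence $\Pr\{S\in\mathcal{O}_{b_1}\}\geq q$.

\emph{Step 2: Splitting the fading law.} For $b\in[b_0,b_1]$, let $t^*=t^*(S_0)$ be the largest $t$ with $S_0+tI\in\mathcal{O}_b$, or zero if there is none. By (\ref{eq:inside}), $t^*\leq\tau$, and $t^*>0$ implies $\norm{S_0}\leq\tau$. Define
\begin{align}
\tilde f(t|S_0)&\triangleq f(\min(t,t^*)\,|\,S_0), & F&\triangleq\int f(t^*|S_0)\,d\nu\\
d\mu_+&\triangleq\bigl(f-\tilde f\,\mathbf{1}\{t\leq\tau\}\bigr)dt\,d\nu, & d\mu_-&\triangleq\tilde f\,\mathbf{1}\{t>\tau\}\,dt\,d\nu .
\end{align}
The law of $S$ is thus
\begin{align}
\label{eq:split}
f\,dt\,d\nu=\tilde f\,dt\,d\nu+d\mu_+-d\mu_- .
\end{align}
Both $\mu_+$ and $\mu_-$ are nonnegative, give no mass to $\mathcal{O}_b$, and are invariant under the group in A2. The measure $\mu_+$ is dominated by the law of $S$ and has mass at least $1-\tau F$. Also $\Pr\{S\in\mathcal{O}_b\}\leq\tau F$.

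\emph{Step 3: The choice of $b$.} Let $Q=(bI+S)^{-1}$ and $d\omega_\pm=\tr(Q^2)\,d\mu_\pm$, and let $m_\pm$ be the total mass of $\omega_\pm$. For $\theta\geq\tau$,
\begin{align}
\label{eq:tail}
\omega_-\{t>\theta\}=\int f(t^*|S_0)\tr\bigl((b+\theta)I+S_0\bigr)^{-1}d\nu .
\end{align}
Condition (\ref{eq:thr}) implies $b>2\tau/q\geq2\tau$. Taking $\theta=\tau$ in (\ref{eq:tail}), we obtain
\begin{align}
\label{eq:mass}
m_-\geq\frac{F\,d}{b+2\tau}\geq\frac{F\,d}{2b},\qquad m_+\leq\frac{d}{b^2}.
\end{align}
At $b=b_0$ we have $t^*=0$ on every line, so $m_+>m_-=0$. At $b=b_1$ we have $F\geq q/\tau>2/b$, so $m_->m_+$. Both masses are continuous in $b$, by continuity of $t^*$ and bounded convergence. From now on, fix $b\in(b_0,b_1)$ with $m_+=m_-\triangleq m_0$.

By (\ref{eq:mass}), $F\leq2/b$. Since $\tr Q^2\geq(d/b^2)(1-2\norm{S}/b)$,
\begin{align}
\label{eq:m0}
m_0\geq\frac{d}{b^2}\Bigl(1-\frac{2\tau+2\bar s}{b}\Bigr).
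\end{align}

\emph{Step 4: A stochastic ordering.} We claim that
\begin{align}
\label{eq:order}
\omega_+\{\norm{S}>\theta\}\leq\omega_-\{t>\theta\}\quad\text{for all }\theta\geq0 .
\end{align}
For $\theta\leq\tau$ the right side is $m_0$. For $\theta>\tau$, (\ref{eq:tail}) shows that it is at least $m_0\,b/(b+\theta)$. On the other hand, $\Pr\{\norm{S}\leq\tau\}\geq q$. Markov's inequality and (\ref{eq:thr}) therefore give
\begin{align}
\Bigl(1+\frac\theta b\Bigr)\Pr\{\norm{S}>\theta\}\leq1-q+\frac{\bar s}{b}\leq1-\frac{2\tau+2\bar s}{b}.
\end{align}
The left side of (\ref{eq:order}) is at most $(d/b^2)\Pr\{\norm{S}>\theta\}$. By (\ref{eq:m0}) it is thus at most $m_0\,b/(b+\theta)$, which proves the claim.

\emph{Step 5: The converse along each line.} Fix an encoder, and put $e(S)=\tr\Sigma(S)-\bar D_b(S)$. On the line through $S_0$, let $\zeta(t)$ be the value of $\phi-\min(R,r_b)$ at $S_0+tI$. By (\ref{eq:area}), $e=2\zeta'$ almost everywhere, and $\int|\zeta'|\,dt\leq2R$. Moreover $\zeta(\infty)=0$. If $t^*>0$, then $\zeta=\phi-R\leq0$ on $[0,t^*]$.

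Each nonempty superlevel set $\{\tilde f(\cdot|S_0)>\alpha\}$, $\alpha>0$, is a half-line $(a,\infty)$ with $0\leq a<t^*$. On it, $\int_a^\infty\zeta'\,dt=-\zeta(a)\geq0$. Integrating over $\alpha$ and $S_0$ gives
\begin{align}
\label{eq:line}
\iint e\,\tilde f\,dt\,d\nu\geq0 .
\end{align}

\emph{Step 6: The converse across lines.} Take $B=bI$ in (\ref{eq:G}). Outside $\mathcal{O}_b$ we have $e(S)=\tr[Q^2G(S)]$. Lemma~\ref{lem:drop} gives
\begin{align}
G(\norm{S}I)\preceq G(S)\preceq G(tI)
\end{align}
and shows that $g(\theta)\triangleq\frac1d\tr G(\theta I)$ is nonincreasing.

The average of $Q^2$ over the group in A2 is a symmetric matrix that commutes with the group. Its eigenspaces are invariant, so by irreducibility it equals $(\tr Q^2/d)\,I$. The quantities $\norm{S}$ and $t$ and the measures $\mu_\pm$ are invariant. Therefore
\begin{align}
\label{eq:across}
\int e\,d\mu_+\geq\int g(\norm{S})\,d\omega_+\geq\int g(t)\,d\omega_-\geq\int e\,d\mu_- .
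\end{align}
The middle inequality follows from (\ref{eq:order}) and $m_+=m_-$. All four integrals are well defined, since $g\leq g(0)$ and $e$ is integrable under $\mu_\pm$. Combining (\ref{eq:split}), (\ref{eq:line}), and (\ref{eq:across}) gives $\E[e(S)]\geq0$.
\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:two}}
\label{app:two}
\begin{IEEEproof}
The function $b\mapsto\E[\bar D_b(S)]$ is continuous, decreases on $[1,e^R]$, and tends to its supremum $\E[\tr(I+S)^{-1}]$ as $b\to\infty$. At $b=e^R+\eta$ the outage set has diameter $O(\eta)$ and probability $O(\eta^2)$, while the expected distortion outside it falls by an amount of order $\eta$. So the minimum is attained at some $b>e^R$, and the second inequality holds. Fix this $b$.

Let $W=(W^{(1)},W^{(2)})$ be the Gaussian layer. Let $V=\sgn(W^{(1)}W^{(2)})$ with probability $\epsilon$ and $V=0$ otherwise, the choice being independent of everything else. Take $\epsilon>0$ so small that $R_1\triangleq I(X;V)<R$, and put $\psi(S)=I(V;Y_S)$.

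By symmetry, $V$ is independent of each single component of $X$. Hence $\psi(S)=0$ when $S_1S_2=0$. When $S_1S_2>0$, the conditional mean
\begin{align}
\E[V|Y_S]=\epsilon\,\E[\sgn W^{(1)}|Y_S]\,\E[\sgn W^{(2)}|Y_S]
\end{align}
is almost surely nonzero, whereas $\E[V]=0$. Hence $\psi(S)>0$.

Apply Lemma~\ref{lem:ach} to the layers $V$ and $W$, with rates $R_1$ and $R-R_1$. Since $I(X;V|Y_S)=R_1-\psi(S)$, the first layer is decoded almost surely. Since $I(X;W|Y_S,V)=r_b(S)-R_1+\psi(S)$, the second is decoded when $r_b(S)<R-\psi(S)$.

By Lemma~\ref{lem:area}, the distortions of the one-layer and two-layer codes are almost everywhere equal to $\tr(I+S)^{-1}+2(\partial_1u+\partial_2u)$, with
\begin{align}
u=\min(R,r_b)\qquad\text{and}\qquad u=\min(R-\psi,r_b)
\end{align}
respectively. Integration by parts against the exponential density gives
\begin{align}
\E[\partial_1u+\partial_2u]=\frac1\gamma\,\E\bigl[2u(S_1,S_2)-u(0,S_2)-u(S_1,0)\bigr].
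\end{align}
The two functions $u$ agree on the axes. The second is nowhere larger, and it is strictly smaller on $\mathcal{O}_b\cap\{S_1S_2>0\}$, which has positive probability. The two-layer code therefore has strictly smaller expected distortion.
\end{IEEEproof}

\end{document}
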